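# The MEMS equation in dimensions N ≤ 7: a proof without higher integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoussoub and Guo proved that the problem $-\Delta u=\lambda f(x)/(1-u)^2$ has a finite pull-in voltage $\lambda^*$. They also proved that for $N\le7$ its minimal solutions stay away from $1$ and converge to the unique solution at $\lambda^*$. The known proofs pass through an $L^p$ estimate of Crandall–Rabinowitz type. We bound the maximum directly, using one integration by parts against a truncated fundamental solution. The dimension enters through the inequality $3(N-2)<16$. For $f\equiv1$ the method gives a bound independent of the domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Let $f$ be measurable, with $0\le f\le1$ and $f>0$ on a set of positive measure. For $\lambda>0$ consider
$$-\Delta u=\lambda fF(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad F(t)=(1-t)^{-2}.\tag{$S_\lambda$}$$
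Solutions are continuous on $\overline\Omega$ and satisfy $0\le u<1$. They are classical when $f$ is Hölder continuous. For general $f$, identities involving second derivatives are understood almost everywhere.

Let $\omega_N$ be the volume of the unit ball. For a bounded domain $D$, let $\mu_D$ be the first Dirichlet eigenvalue. Let $\phi_D,\psi_D$ be the positive first eigenfunctions with $\int_D\phi_D=1$ and $\sup_D\psi_D=1$. Put
$$\nu_\Omega=\sup_{D\supset\overline\Omega}\mu_DH\big(\inf_\Omega\psi_D\big),\qquad H(t)=\frac{t(1+\sqrt t)^2}{(1+\sqrt t+t)^3}.$$

The main result of [GG], stated there as Theorems 1.1–1.3, is the following. The analyticity in (a) and the explicit form of (c) are small additions.

**Theorem 1.** *There is $\lambda^*\in(0,\infty)$ with the following properties.*

**(a)** *For $\lambda>\lambda^*$ there is no solution. For $0<\lambda<\lambda^*$ the iterates*
$$u_0=0,\qquad-\Delta u_{n+1}=\lambda fF(u_n),\qquad u_{n+1}|_{\partial\Omega}=0$$
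*increase to a solution $u_\lambda$ that lies below every other solution. For each $x\in\Omega$, the map $\lambda\mapsto u_\lambda(x)$ is strictly increasing and real analytic.*

**(b)** *We have*
$$\frac1{\sup f}\max\Big\{\nu_\Omega,\ \frac{8N}{27}\Big(\frac{\omega_N}{|\Omega|}\Big)^{2/N}\Big\}\le\lambda^*\le\min\Big\{\frac{4\mu_\Omega}{27\inf f},\ \frac{\mu_\Omega}{3\int_\Omega f\phi_\Omega}\Big\}.$$
*If $f=|x|^a$ with $a\ge0$, and $\Omega\subset B_R(0)$, then $\lambda^*\ge\frac{4(2+a)(N+a)}{27R^{2+a}}$.*

**(c)** *If $N\le7$, then $\sup_{\lambda<\lambda^*}\max u_\lambda<1$. More precisely, for an absolute constant $C$,*
$$1-u_\lambda\ge\exp\big(-C\lambda(\operatorname{diam}\Omega)^2\big).$$

**(d)** *If $N\le7$, then as $\lambda\uparrow\lambda^*$ the functions $u_\lambda$ converge in $C^1(\overline\Omega)$ to a solution $u^*$ of $(S_{\lambda^*})$, and $u^*$ is the only solution. If $f\in C^\alpha(\overline\Omega)$ with $0<\alpha<1$, the convergence holds in $C^{2,\alpha}(\overline\Omega)$.*

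Three points in the wording of the arXiv version of [GG] need care.

- Convergence in $C^{2,\alpha}$ requires $f\in C^\alpha$, because $\lambda f=-(1-u)^2\Delta u$.
- The power-law bound is stated there with $R=(|\Omega|/\omega_N)^{1/N}$ for every $\Omega$. This agrees with (b) for balls centred at $0$, but is false in general (§5).
- The upper bound for $u_\lambda$ is written there as $C(N)$. It cannot depend on $N$ alone for general $f$, but we prove that it does for $f\equiv1$ (§6).

Theorem 1.4 of [GG], on non-minimal solutions, is a separate result and is not treated here.

### Previous proofs

The upper bounds in (b) are due to Pelesko [P] and Guo–Pan–Ward [GPW]. The difficult part of the theorem is (c), which fails for $f\equiv1$ on a ball when $N\ge8$. For $f\equiv1$, part (c) goes back to Mignot–Puel [MP]. The monograph [EGG] gives a full account of the problem.

The proofs of (c) that I know, for general domains and all $N\le7$, have three stages.

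1. Show that the linearized operator at $u_\lambda$ has nonnegative first eigenvalue.
2. Following Crandall–Rabinowitz [CR], test the resulting stability inequality with $(1-u)^{-t}-1$, where $t<2+\sqrt6$. Test the equation with a second power, and apply Hölder's inequality. This bounds $f(1-u)^{-3}$ in $L^p$ for some $p>N/2$.
3. Pass from $L^p$ to $L^\infty$.

In [GG], stage 3 is a Moser iteration. The simplest version I know is due to Cowan–Ghoussoub [CG, §3] and Luo–Ye–Zhou [LYZ]. They observe that $-\log(1-u)$ is a subsolution of a Poisson equation and apply a linear $L^p$–$L^\infty$ estimate. Their argument is written for $f\equiv1$ but extends to bounded $f$.

### What is new

The proof of (c) in §3 keeps the logarithm of [CG, LYZ] but **removes stage 2, and with it the $L^p$–$L^\infty$ estimate**. Stage 1 reduces to subtracting two solutions. What remains is one integration by parts, the maximum principle, and two one-variable integrals. The argument is the same in every dimension $1\le N\le7$.

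The key inequality (Lemma 2) imposes no boundary condition on its test function, and its constants are absolute. It therefore also gives a domain-independent bound (Theorem 3), which I have not seen elsewhere.

The identity behind Lemma 2 is Picone's. Using it amounts to testing stability with a product $u\eta$, and product test functions are standard. The closest argument I know is the second proof of the interior estimate of Bruera–Cabré [BC]. It tests with $(-\Delta u)|x|^{(4-N)/2}$ times a cutoff to bound a Newtonian potential, and it covers autonomous equations with $N\le6$.

Parts (a), (b) and (d) are proved in full by short classical arguments. They do not need the implicit function theorem, bifurcation theory, or the spectrum of the linearized operator.

### Linear facts used

For $g\in L^\infty(\Omega)$, let $Gg$ solve $-\Delta(Gg)=g$ with zero boundary values. Besides the weak maximum principle, we use two standard qualitative facts [GT].

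- **(L1)** $Gg\in W^{2,p}(\Omega)$ for all $p<\infty$. The operator $G$ is compact from $L^\infty$ to $C^1(\overline\Omega)$, and bounded from $C^\alpha(\overline\Omega)$ to $C^{2,\alpha}(\overline\Omega)$.
- **(L2)** If $g\ge0$ is not a.e. zero, then $Gg\ge\delta\,G1>0$ in $\Omega$ for some $\delta>0$. This is Hopf's lemma.

## 2. The minimal solutions: proof of (a)

Call $\bar u\in C(\overline\Omega)$ a *supersolution* if $0\le\bar u<1$ and $\bar u\ge\lambda G(fF(\bar u))$. If one exists, then by induction the iterates increase and stay below $\bar u$. By (L1) they converge to a solution $u_\lambda$, which lies below every supersolution.

Let $\lambda^*$ be the supremum of the $\lambda$ for which a solution exists. A solution for $\lambda'$ is a supersolution for every $\lambda<\lambda'$. Hence $u_\lambda$ exists for all $\lambda<\lambda^*$, and $u_\lambda\le u_{\lambda'}$. Inserting this in $u_{\lambda'}=\lambda'G(fF(u_{\lambda'}))$ gives
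$$u_{\lambda'}\ge\frac{\lambda'}{\lambda}u_\lambda>u_\lambda>0\quad\text{in }\Omega\qquad(0<\lambda<\lambda'<\lambda^*).\tag{1}$$

Next put $T=\max Gf$. The function $Gf/(3T)$ is at most $1/3$, and $F(1/3)=9/4$, so it is a supersolution for $\lambda\le4/(27T)$. Conversely, if $u$ is a solution, then $U=\frac13\big(1-(1-u)^3\big)$ satisfies
$$-\Delta U=\lambda f+2(1-u)|\nabla u|^2\ge\lambda f.$$
Hence $\lambda Gf\le U<1/3$. Therefore
$$0<\frac4{27T}\le\lambda^*\le\frac1{3T}<\infty.\tag{2}$$
Bounds of this type are known; see [AT] and its references.

For analyticity, fix $\lambda'<\lambda^*$ and run the iteration for complex $\lambda$ with $|\lambda|<\lambda'$. Since $|F(t)|\le F(|t|)$ for $|t|<1$, induction shows that the iterates are holomorphic in $\lambda$ and satisfy $|u_n|\le u_{\lambda'}<1$. They converge for $\lambda\in(0,\lambda')$. By Vitali's theorem, $u_n(x)$ converges on the whole disc to a holomorphic function. ∎

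## 3. The main estimate: proof of (c)

Fix $\lambda<\lambda^*$ and write
$$u=u_\lambda,\qquad V=\frac{\lambda f}{(1-u)^3},\qquad\text{so that}\quad-\Delta u=(1-u)V.$$

**Lemma 2.** *In every dimension, and for every Lipschitz function $\eta$ on $\overline\Omega$,*
$$\frac{19}{10}\int_\Omega V\eta^2\le\int_\Omega|\nabla\eta|^2+C_0\lambda\int_\Omega\eta^2,\qquad C_0=12500.$$

*Proof.* Choose $\lambda'\in(\lambda,\lambda^*)$ and put $z=u_{\lambda'}-u$. By convexity of $F$, we have $-\Delta z\ge2Vz$. By (1), $z>0$ in $\Omega$ and $u/z$ is bounded. With $\xi=\nabla u-\frac uz\nabla z$, direct differentiation gives
$$\operatorname{div}(u\xi)=|\xi|^2+u\Delta u-\frac{u^2}z\Delta z\ \ge\ |\xi|^2+u(3u-1)V.$$
Multiply by $\eta^2$ and integrate by parts. There is no boundary term, because $u$ and $u^2/z$ are Lipschitz and vanish on $\partial\Omega$. Since $-2u\eta\,\xi\cdot\nabla\eta\le\eta^2|\xi|^2+|\nabla\eta|^2$, we obtain
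$$\int_\Omega u(3u-1)V\eta^2\le\int_\Omega|\nabla\eta|^2.$$
Finally, $u(3u-1)\ge2-5(1-u)$. The error term $5(1-u)V=5\lambda f/(1-u)^2$ is at most $V/10$ where $1-u\le1/50$, and at most $C_0\lambda$ elsewhere. ∎

*Proof of (c).* Rescale so that $\operatorname{diam}\Omega=1$; this replaces $\lambda$ by $\lambda(\operatorname{diam}\Omega)^2$. Translate so that $u$ attains its maximum at $0$. Put $v=-\log(1-u)$ and $M=v(0)$. Then
$$-\Delta v=V-|\nabla v|^2\le V,\qquad0\le V\le\lambda e^{3M}.$$
The radial function
$$\Gamma(r)=1+\int_r^1\frac{ds}{N\omega_Ns^{N-1}}$$
is a fundamental solution of $-\Delta$, and it is positive for $r\le1$. As $v=0$ on $\partial\Omega$, the maximum principle gives
$$M\le\int_\Omega\Gamma(|x|)V(x)\,dx.\tag{3}$$

Now choose
$$\varepsilon=e^{-3M/2},\qquad\eta(x)=\sqrt{\min\{\Gamma(|x|),\Gamma(\varepsilon)\}}.$$
By Fubini's theorem, $\int_{B_r}(\Gamma-\Gamma(r))\,dx=\int_0^r\frac sN\,ds=\frac{r^2}{2N}$. Taking $r=\varepsilon$ and $r=1$ gives
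$$\int_\Omega(\Gamma-\eta^2)V\le\lambda e^{3M}\frac{\varepsilon^2}{2N}=\frac\lambda{2N},\qquad\int_\Omega\eta^2\le\omega_N+\frac1{2N}.\tag{4}$$
Since $N\le7$, we have $N\omega_N\ge1$ and $\Gamma(\varepsilon)\le1+\int_\varepsilon^1s^{-6}ds\le\varepsilon^{-5}$. Hence
$$\int_\Omega|\nabla\eta|^2\le\int_\varepsilon^1\frac{-\Gamma'(r)}{4\Gamma(r)}\,dr=\frac14\log\Gamma(\varepsilon)\le\frac{15}8M.\tag{5}$$
Combining (3)–(5) with Lemma 2, we get
$$\frac{19}{10}M\le\frac{19}{10}\int_\Omega V\eta^2+\lambda\le\frac{15}8M+C_1\lambda$$
with an absolute constant $C_1$. Since $\frac{19}{10}-\frac{15}8=\frac1{40}$, it follows that $M\le40C_1\lambda$. As $\lambda^*<\infty$, this proves (c). ∎

*Remark.* For general $N\ge3$, the coefficient of $M$ in (5) is $3(N-2)/8$. In Lemma 2, $19/10$ can be replaced by any number below $2$ at the cost of a larger $C_0$. So the argument closes when $3(N-2)<16$, which for integers is the optimal range $N\le7$. The numerical constant is poor; see [CG] for numerically useful bounds.

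## 4. The critical voltage: proof of (d)

By (c), the functions $\lambda fF(u_\lambda)$ are uniformly bounded. By (L1) and monotonicity, $u_\lambda$ converges in $C^1(\overline\Omega)$ to a function $u^*$ with $\max u^*<1$, and $u^*$ solves $(S_{\lambda^*})$. If $f\in C^\alpha(\overline\Omega)$, the right-hand sides converge in $C^\alpha$, so $u_\lambda\to u^*$ in $C^{2,\alpha}$.

For uniqueness we use the classical midpoint argument (cf. [M]). Let $u,\tilde u$ solve $(S_{\lambda^*})$, and put $\bar u=(u+\tilde u)/2$. Then
$$\bar u=\lambda^*G(fF(\bar u))+\lambda^*Gh,\qquad h=f\Big(\frac{F(u)+F(\tilde u)}2-F(\bar u)\Big)\ge0.$$
Suppose $h$ is not a.e. zero. Since $fF(\bar u)$ is bounded, (L2) gives $Gh\ge\delta\,G(fF(\bar u))$ for some $\delta>0$. Then $\bar u$ is a supersolution for $(1+\delta)\lambda^*$, contradicting the definition of $\lambda^*$.

Hence $h=0$ a.e. By strict convexity, $u=\tilde u$ a.e. on $\{f>0\}$. So $fF(u)=fF(\tilde u)$ a.e., and applying $G$ gives $u=\tilde u$. ∎

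## 5. The bounds on λ*: proof of (b)

**Upper bounds.** We have $T\ge\int\phi_\Omega\,Gf=\mu_\Omega^{-1}\int f\phi_\Omega$, so (2) gives the second upper bound.

The function $g(s)=s(1-s)^2=s/F(s)$ increases on $[0,\frac13]$ and decreases on $[\frac13,1)$, with maximum $4/27$. Thus any solution satisfies
$$\lambda\inf f\int F(u)\phi_\Omega\le\mu_\Omega\int u\phi_\Omega\le\frac{4\mu_\Omega}{27}\int F(u)\phi_\Omega.$$
This gives the first upper bound.

**The bound involving $\nu_\Omega$.** Given $D\supset\overline\Omega$, put $t=\inf_\Omega\psi_D>0$ and $A=(1+\sqrt t+t)^{-1}$. Then $g(At)=g(A)=H(t)$, so $g\ge H(t)$ on $[At,A]$. Hence, in $\Omega$,
$$-\Delta(A\psi_D)=\mu_D\,g(A\psi_D)F(A\psi_D)\ge\mu_DH(t)F(A\psi_D).$$
By the maximum principle, $A\psi_D$ is a supersolution whenever $\lambda\sup f\le\mu_DH(t)$.

**The volume bound.** Put $\tau=G1$, so that $T\le\sup f\cdot\max\tau$. By (2) it suffices to prove the classical inequality
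$$\max\tau\le\frac1{2N}\Big(\frac{|\Omega|}{\omega_N}\Big)^{2/N}.$$
We recall the argument (see [T]). Let $m(t)=|\{\tau>t\}|$. For a.e. $t\in(0,\max\tau)$,
$$N^2\omega_N^{2/N}m^{2-2/N}\le\mathcal H^{N-1}(\{\tau=t\})^2\le\int_{\{\tau=t\}}|\nabla\tau|\int_{\{\tau=t\}}\frac1{|\nabla\tau|}\le-m\,m'.$$
The first step is the isoperimetric inequality, and the second is Cauchy–Schwarz. The third uses the divergence theorem and the coarea formula. Thus $-(m^{2/N})'\ge2N\omega_N^{2/N}$ a.e. Since $m$ is nonincreasing, integration gives the claim.

**Power laws.** If $f=|x|^a$ and $\Omega\subset B_R(0)$, the maximum principle gives
$$Gf\le\frac{R^{2+a}-|x|^{2+a}}{(2+a)(N+a)}.$$
Now apply (2). This completes the proof of Theorem 1. ∎

For $a>0$ one cannot take $R=(|\Omega|/\omega_N)^{1/N}$ in general. Let $\Omega=B_\rho(x_0)$ with $|x_0|=\frac12$ and $\rho<\frac14$. Then $\inf f\ge4^{-a}$, so the first upper bound gives $\lambda^*=O(\rho^{-2})$ as $\rho\to0$. The proposed lower bound would be a positive multiple of $\rho^{-2-a}$.

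## 6. What the bound in (c) depends on

This section is not needed for Theorem 1. For $f\equiv1$, the bound of [CG] on general domains depends on $\mu_\Omega|\Omega|^{2/N}$, which can be arbitrarily large. Lemma 2 removes the dependence on the domain.

**Theorem 3.** *There is an absolute constant $C$ such that, if $N\le7$ and $0<c\le f\le1$, then $1-u^*\ge e^{-C/c}$ on every smooth bounded domain.*

*Proof.* Fix $\lambda<\lambda^*$ and use the notation of §3, but now rescale so that $\lambda=100/c$. Then $V\ge100e^{3v}\ge300v$, and hence
$$-\Delta v+v\le\tfrac{301}{300}V.$$
Let $K$ be the decaying fundamental solution of $-\Delta+1$ on $\mathbb R^N$, that is, the Bessel kernel. It is positive and radial, has integral $1$, and satisfies $K'(r)/K(r)\to-1$ as $r\to\infty$. The maximum principle gives
$$\tfrac{300}{301}M\le\int_\Omega KV.$$
The divergence theorem gives $-N\omega_Nr^{N-1}K'(r)=1-\int_{B_r}K$, so $0\le-K'\le-\Gamma'$.

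Take $\varepsilon=e^{-3M/2}$ and $\eta=\sqrt{\min\{K,K(\varepsilon)\}}$. As in (4) and (5),
$$\int_\Omega(K-\eta^2)V\le\frac\lambda{2N},\qquad\int_\Omega\eta^2\le1,$$
$$\int_\Omega|\nabla\eta|^2\le\frac14\log\frac{K(\varepsilon)}{K(1)}+\int_{|x|>1}\frac{|\nabla K|^2}{4K}\le\frac{15}8M+C.$$
Here we used $K(\varepsilon)\le K(1)+\varepsilon^{-5}$. Lemma 2 now yields
$$\Big(\frac{19}{10}\cdot\frac{300}{301}-\frac{15}8\Big)M\le\frac Cc.$$
The bracket is positive, so $M\le C'/c$ with $C'$ absolute. Since $M$ is unchanged by rescaling, the bound holds for every $u_\lambda$ on the original domain, and hence for $u^*$. ∎

**Some dependence on $f$ is unavoidable.** In the unit ball of $\mathbb R^3$, let
$$w=\Big(\frac{\delta^2+|x|^2}{\delta^2+1}\Big)^{1/100},\qquad V=\frac{\Delta w}w.$$
Direct computation gives $0<V\le0.06/(\delta^2+|x|^2)$. Put $\lambda=\max(w^3V)$ and $f=w^3V/\lambda$. Then $f$ is smooth, $0<f\le1$, and $u=1-w$ solves $(S_\lambda)$.

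Let $u_\lambda$ be the minimal solution. By convexity, $y=u-u_\lambda\ge0$ satisfies $-\Delta y\le2Vy\le0.12\,y/|x|^2$. Multiplying by $y$ and using Hardy's inequality $\int|\nabla y|^2\ge\frac14\int y^2/|x|^2$ gives $y=0$. Therefore $u^*(0)\ge1-w(0)$, which tends to $1$ as $\delta\to0$.
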